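\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}

\title{The maximum size of $s$-distance constant weight codes:\\
sharp stability for the Ray-Chaudhuri--Wilson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Ray-Chaudhuri--Wilson theorem, a family of $k$-subsets of $[n]$ with at most $s$ intersection sizes has at most $\binom ns$ members. We prove that for every fixed $s\ge3$, the maximum size of such a family over all $s<k<n-s$ is $\binom ns-(1+o(1))\binom n{s-1}$. We also prove the bound $\binom{n-1}s$, with no error term, for all but $n^{1/2+o(1)}$ values of $k$.
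\end{abstract}

\section{Introduction}

An \emph{$s$-distance set} in a metric space is a set in which at most $s$ nonzero distances occur. In the classical spaces, the size of such a set is at most the dimension of the space of polynomials of degree at most $s$. For $s\ge2$ this bound is rarely attained, and one would like to know by how much it can be lowered, whatever the distances are.

In the binary Hamming space, the dimension bound is $\sum_{i\le s}\binom ni$. For $s=2$ and $n\ge6$, Barg, Glazyrin, Kao, Lai, Tseng, and Yu \cite{BGKLTY} showed that the true maximum is obtained by replacing $n$ with $n-1$. Djaljapayan, Huang, and Yu \cite{DHY} recently proved the same for $s=3$ and $n\ge24$.

This paper concerns the Johnson space $\binom{[n]}k$, for arbitrary $s$ and $k$. A family $\F\subseteq\binom{[n]}k$ is \emph{$L$-intersecting} if $|A\cap B|\in L$ for all distinct $A,B\in\F$. The $s$-distance sets in this space are the $L$-intersecting families with $|L|\le s$, and the dimension bound is the theorem of Ray-Chaudhuri and Wilson \cite{RW}: for $s\le k\le n-s$,
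\begin{equation}\label{eq_RW}
|\F|\le\binom ns .
\end{equation}
The complete family attains \eqref{eq_RW} when $k\in\{s,n-s\}$. Away from these two values, a natural construction consists of all $(s+1)$-sets through a fixed point. It has intersection sizes $1,\dots,s$ and $\binom{n-1}s$ members.

When $n$ is large in terms of $k$, nothing does better. Deza, Erd\H os, and Frankl \cite{DEF} proved in that range that $|\F|\le\prod_{l\in L}\frac{n-l}{k-l}$, which is at most $\binom{n-k+s}s$. See \cite{AK,Heg} for related bounds with other thresholds depending on $k$, and \cite{BGKLTY,BM,MN} for exact values at small parameters. Barg and Musin \cite{BM} saved about $\binom n{s-1}$ in \eqref{eq_RW} under the hypothesis that the sum of the elements of $L$ is large enough.

For unrestricted $k$ and $L$, even the case of equality is delicate, because tight $2s$-designs attain \eqref{eq_RW}. Symmetric designs give infinitely many examples for $s=1$, and the Witt design on $23$ points is an example for $s=2$. Peterson \cite{Pet} excluded nontrivial tight $6$-designs, and Bannai \cite{Ban} proved finiteness for each $s\ge5$. After further work, including \cite{DS}, Xiang \cite{Xiang} completed the proof that there are none for $s\ge3$. These arguments use the exact parameters of a design. As far as we know, the best bound valid for all $L$ and all $s<k<n-s$ has remained $\binom ns-1$.

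We determine the size of the gap asymptotically, for every $s\ge3$.

\begin{theorem}\label{thm_main}
For every $s\ge3$ there is a constant $C_s$ such that the following holds. If $s<k<n-s$ and $\F\subseteq\binom{[n]}k$ is $L$-intersecting with $|L|\le s$, then
\[
|\F|\le\binom{n-1}s+C_s\,n^{s-1-2/s}.
\]
\end{theorem}

Together with the construction above, this shows that the maximum over all such $k$ and $L$ is
\[
\binom ns-\binom n{s-1}+O_s\bigl(n^{s-1-2/s}\bigr).
\]
In particular, the finiteness of nontrivial tight $2s$-designs for each $s\ge3$ is a special case. The constant $C_s$ is ineffective for $s\ge4$, since we use the subspace theorem. For most $k$, an elementary part of the argument removes the error term. Write $(t)_j=t(t-1)\cdots(t-j+1)$.

\begin{theorem}\label{thm_exact}
Let $s\ge1$ and $s<k<n-s$. Suppose that none of the integers $n-s,n-s-1,\dots,n-2s+1$ divides $s!\,(k)_s(k-1)_s$. Then every $L$-intersecting family $\F\subseteq\binom{[n]}k$ with $|L|\le s$ satisfies
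\[
|\F|\le\binom{n-1}s .
\]
For fixed $s$, the hypothesis fails for at most $n^{1/2+o(1)}$ values of $k$.
\end{theorem}

The proofs compare the polynomial $P$ whose zeros are the elements of $L$ with the Wilson polynomial $W$, whose zeros would be the intersection sizes of a tight design. Section~\ref{sec_prelim} recalls these objects. Section~\ref{sec_sum} treats the case $\deg(P-W)=s-1$ and proves Theorem~\ref{thm_exact}, by a rank version of the coordinate pairing argument of \cite{DHY}. Section~\ref{sec_var} treats $\deg(P-W)=s-2$. There we adapt the compatible maps and the maximal rank argument of \cite[Section~6]{DHY}, and replace their dimension lemma, which is specific to three distances, with the Kruskal--Katona theorem. The main work is the case $\deg(P-W)\le s-3$. Section~\ref{sec_close} shows that all zeros of $P$ must then be very close to those of $W$, and Section~\ref{sec_arith} shows that integers cannot be so close. Section~\ref{sec_concluding} lists some open questions.

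\section{The harmonic expansion and the Wilson polynomial}\label{sec_prelim}

By taking complements we may assume $s<k\le n/2$. By enlarging $L$ we may assume that it consists of integers $0\le l_1<\dots<l_s\le k-1$. Put
\[
N=|\F|,\qquad P(t)=\prod_{i=1}^s(t-l_i).
\]
All implicit constants depend only on $s$.

We use some standard facts about the Johnson scheme; see \cite{Del}. Give the real functions on $\Omega=\binom{[n]}k$ the inner product $\langle f,g\rangle=\E_A f(A)g(A)$. Let $x_i$ be the indicator of $i\in A$, and let $x_S=\prod_{i\in S}x_i$. For $j\le\min(k,n-k)$, the space $\mathcal P_j$ of polynomial functions of degree at most $j$ has basis $\{x_S:|S|=j\}$. The spaces $H_j=\mathcal P_j\cap\mathcal P_{j-1}^\perp$ are irreducible, pairwise nonisomorphic $S_n$-modules, of dimension
\[
m_j=\binom nj-\binom n{j-1},
\]
and $H_j$ contains $\psi_j=\prod_{i=1}^j(x_{2i-1}-x_{2i})$. Multiplication by $x_i$ is self-adjoint, so
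\begin{equation}\label{eq_tri}
x_iH_j\subseteq H_{j-1}\oplus H_j\oplus H_{j+1}.
\end{equation}

We identify a kernel $Q(A,B)$ with the operator $(Qf)(A)=\E_BQ(A,B)f(B)$. The orthogonal projection $E_j$ onto $H_j$ has kernel $Z_j(|A\cap B|)$. Here $Z_j$ is a polynomial of degree $j$ with positive leading coefficient, and $Z_j(k)=m_j$. The polynomials $q_j=Z_j/\sqrt{m_j}$ are orthonormal for the distribution of $|A\cap B|$, with $A,B$ independent and uniform in $\Omega$. For $i+j\le k$,
\begin{equation}\label{eq_lin}
q_iq_j=\sum_{m=0}^{i+j}\ell_{ijm}q_m,\qquad \ell_{ijm}=\E[q_iq_jq_m]\ge0,
\end{equation}
where nonnegativity follows from the Schur product theorem.

The \emph{Wilson polynomial} is the monic polynomial $W=\theta\sum_{j=0}^sZ_j$, where $\theta>0$. It is given by \cite{Del,RW} (see also \cite[Section~2]{Xiang})
\begin{equation}\label{eq_W}
W(t)=\sum_{j=0}^s(-1)^j\binom sj a_0\cdots a_{j-1}\,(t)_{s-j},
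\qquad a_i=\frac{(r+i)(r+i+1)}{\nu+i},
\end{equation}
where $r=k-s$ and $\nu=n-2s+1$. Write
\[
P=\theta\sum_{j=0}^sc_jZ_j,\qquad \lambda=\sum_{j=0}^sc_jm_j=P(k)/\theta>0 .
\]
Then $c_s=1$, and $\deg(P-W)$ is the largest $j$ with $c_j\ne1$. The intersection condition reads
\begin{equation}\label{eq_key}
\sum_{j=0}^sc_jZ_j(|A\cap B|)=\lambda\,\delta_{AB}\qquad(A,B\in\F).
\end{equation}

\section{When the intersection sum is not exceptional}\label{sec_sum}

By \eqref{eq_W}, we have $\deg(P-W)=s-1$ unless $l_1+\dots+l_s$ equals the exceptional value $\binom s2+sa_0$. The following lemma handles all other sums.

Let $\Delta f(t)=f(t+1)-f(t)$. For $0\le j\le s$, let $t_j$ be the intersection size of independent uniform subsets of sizes $k-1-j$ and $k-j$ in a set of size $n-1-2j$. Put
\[
\eta_j=\E\,\Delta^jP(t_j).
\]

\begin{lemma}[The pairing bound]\label{lem_pair}
We have
\[
N\le\binom{n-1}s+\sum_{j:\ \eta_j=0}\left(\binom{n-1}j-\binom{n-1}{j-1}\right).
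\]
\end{lemma}
\begin{proof}
Split $\F$ according to the point $n$, obtaining
\[
\F_0\subseteq\Omega_0=\binom{[n-1]}k,\qquad \F_1\subseteq\Omega_1=\binom{[n-1]}{k-1}.
\]
Let $Y_\varepsilon$ be the dual of the space of polynomial functions of degree at most $s$ on $\Omega_\varepsilon$. Both spaces have dimension $\binom{n-1}s$. The evaluations at members of $\F_\varepsilon$ are linearly independent in $Y_\varepsilon$, as one sees by applying them to the functions $P(|A\cap\cdot|+\varepsilon)$ for $A\in\F_\varepsilon$.

The matrix $K=(P(|A\cap B|))_{A\in\Omega_1,B\in\Omega_0}$ defines a bilinear form on $Y_1\times Y_0$ of rank $\rank K$. It vanishes on the product of the subspaces spanned by $\F_1$ and $\F_0$. Its rank is at most the sum of their codimensions, so
\[
N\le2\binom{n-1}s-\rank K .
\]

Choose $A\in\Omega_1$ with $A\cap[2j]=\{1,3,\dots,2j-1\}$. Summing first over $B\cap[2j]$ gives
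\[
\sum_{B\in\Omega_0}P(|A\cap B|)\psi_j(B)=\binom{n-1-2j}{k-j}\eta_j .
\]
Since $K$ commutes with $S_{n-1}$, it is injective on the sum of those irreducible components of functions on $\Omega_0$ for which $\eta_j\ne0$. The dimensions of the components with $j\le s$ add up to $\binom{n-1}s$, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor_sum}
If $\deg(P-W)=s-1$, then $N\le\binom{n-1}s+\binom{n-1}{s-2}$.
\end{corollary}
\begin{proof}
Write $P=(t)_s-se\,(t)_{s-1}+\cdots$, so that $e\ne a_0$. Since $\E t_{s-1}=a_0$, we have $\eta_s=s!$ and $\eta_{s-1}=s!(a_0-e)\ne0$. Apply Lemma~\ref{lem_pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_exact}]
Write $P=\sum_ip_i(t)_i$, with integers $p_i$ and $p_s=1$. The factorial moments of $t_j$ give
\[
\frac{\eta_j}{j!}=\sum_{i=j}^sp_i\binom ij\frac{(k-1-j)_{i-j}(k-j)_{i-j}}{(n-1-2j)_{i-j}}.
\]
Suppose that $\eta_j=0$, so $j<s$, and multiply by $(n-1-2j)_{s-j}$. Every term with $i<s$ becomes a multiple of $n-s-j$. Hence $n-s-j$ divides $\binom sj(k-1-j)_{s-j}(k-j)_{s-j}$, which divides $s!(k)_s(k-1)_s$. The hypothesis excludes this, so Lemma~\ref{lem_pair} gives the bound.

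To count the excluded $k$, fix $m\in[n-2s+1,n-s]$ and let $d$ be the least positive integer with $m\mid s!\,d^2$. If $m\mid s!(k)_s(k-1)_s$, then $d\mid(k)_{s+1}$. So $d=d_0\cdots d_s$ with $d_i\mid k-i$. There are $n^{o(1)}$ such factorizations. Each determines $k$ modulo the least common multiple of the $d_i$. This is $\Omega(d)=\Omega(\sqrt n)$, because their pairwise greatest common divisors are at most $s$.
\end{proof}

\section{At the exceptional sum: the case $\deg(P-W)=s-2$}\label{sec_var}

\begin{theorem}\label{thm_var}
If $s\ge3$ and $\deg(P-W)=s-2$, then
\[
N\le\binom{n-1}s+O\bigl(n^{s-1-2/s}\bigr).
\]
\end{theorem}

In this section $c_{s-1}=1$ and $c:=c_{s-2}\ne1$. For a function $u$ on $\Omega$, write $u_j=E_ju$. Put $\mathcal G=\mathcal P_{s-2}\oplus H_s$ and
\[
U=\{u:u\text{ is supported on }\F,\ u\perp\mathcal G\},\qquad
V=\{f\in\mathcal G:f|_{\F}=0\}.
\]
Computing the rank of the restriction map $\mathcal G\to\mathbb R^{\F}$ in two ways gives
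\begin{equation}\label{eq_UV}
N=\dim\mathcal G+\dim U-\dim V,\qquad \dim\mathcal G=\binom{n-1}s+\binom{n-1}{s-3}.
\end{equation}
For $f\in H_j$, let $D_if=E_{j-1}(x_if)$. Define linear maps on $U$ and a symmetric bilinear form on $\mathcal G$ by
\[
T_iu=(1-c)D_iu_{s-1}-D_iu_{s+1},\qquad
g(f,f')=\langle f_s,f'_s\rangle-\frac{\langle f_{s-2},f'_{s-2}\rangle}{1-c}.
\]

\begin{lemma}\label{lem_compat}
Each $T_i$ maps $U$ into $V$, and
\[
g(T_iu,T_jv)=g(T_ju,T_iv)\qquad(u,v\in U).
\]
Moreover, the map $u\mapsto u_{s+1}$ is injective on $U$.
\end{lemma}
\begin{proof}
Let $R=\sum_{j\le s}c_jE_j$. By \eqref{eq_key}, every $w$ supported on $\F$ satisfies $Rw=\lambda w/|\Omega|$ on $\F$. Applying this to $u$ and $x_iu$, we see that $x_iRu-R(x_iu)$ vanishes on $\F$. For $u\in U$, \eqref{eq_tri} gives
\[
Ru=u_{s-1},\qquad R(x_iu)=x_iu_{s-1}-(1-c)D_iu_{s-1}+D_iu_{s+1}.
\]
Thus $T_iu=x_iRu-R(x_iu)$ lies in $V$.

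Since $x_jv$ is supported on $\F$,
\begin{align*}
0=\langle T_iu,x_jv\rangle
={}&(1-c)\langle D_iu_{s-1},D_jv_{s-1}\rangle-\langle D_iu_{s+1},D_jv_{s+1}\rangle\\
&-\langle D_iu_{s+1},x_jv_{s-1}\rangle .
\end{align*}
In the last term we may replace $D_iu_{s+1}$ with $x_iu_{s+1}$, because $x_jv_{s-1}\in\mathcal P_s$. Therefore
\[
g(T_iu,T_jv)=-\langle u_{s+1},x_ix_jv_{s-1}\rangle,
\]
which is symmetric in $i$ and $j$.

For $i=j$ the right side is zero, as $x_i^2=x_i$. Hence
\[
\|D_iu_{s+1}\|^2=(1-c)\|D_iu_{s-1}\|^2 .
\]
If $u_{s+1}=0$, then $u_{s-1}$ is orthogonal to $x_i\mathcal P_{s-2}$ for every $i$, so $u_{s-1}=0$. Then $Ru=0$, and so $u=0$.
\end{proof}

The next lemma is the maximal rank argument of \cite{DHY}.

\begin{lemma}\label{lem_iso}
There is a subspace $K\subseteq U$ with $\dim K\ge\dim U-\dim V$ such that the span $X$ of $T_1K,\dots,T_nK$ has dimension at most $m_{s-2}$.
\end{lemma}
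\begin{proof}
Define $B_i:U\to V^*$ by $B_iu=g(T_iu,\cdot)$. Choose a combination $B=\sum_i\alpha_iB_i$ of maximal rank, and put $T=\sum_i\alpha_iT_i$ and $K=\ker B$. Then $\dim K\ge\dim U-\dim V$.

We claim that $B_iK\subseteq\im B$. Otherwise, take $u\in K$ with $B_iu\notin\im B$, and a basis $Bw_1,\dots,Bw_d$ of $\im B$. For small $\varepsilon\ne0$, the images of $w_1,\dots,w_d,u/\varepsilon$ under $B+\varepsilon B_i$ are independent, contrary to maximality.

Given $u,v\in K$, write $B_iu=Bw$. Lemma~\ref{lem_compat} gives
\[
g(T_iu,T_jv)=g(Tw,T_jv)=g(T_jw,Tv)=(Bv)(T_jw)=0 .
\]
So $g$ vanishes identically on $X\subseteq H_{s-2}\oplus H_s$. It is positive definite on $H_s$, whence $X\cap H_s=0$ and $\dim X\le m_{s-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_var}]
To $u\in K$ associate the formal multilinear polynomial
\[
\varphi_u=\sum_{|S|=s+1}\langle u_{s+1},x_S\rangle z_S .
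\]
The map $u\mapsto\varphi_u$ is injective by Lemma~\ref{lem_compat}. Since $u_{s+1}\perp\mathcal P_s$,
\[
\frac{\partial\varphi_u}{\partial z_i}=\sum_{|S|=s}\langle u_{s+1},x_ix_S\rangle z_S
=-\sum_{|S|=s}\langle E_sT_iu,x_S\rangle z_S .
\]
By Lemma~\ref{lem_iso}, all these derivatives span a space of dimension at most $m_{s-2}$.

The lexicographic leading monomials of the nonzero $\varphi_u$ form an $(s+1)$-uniform family with $\dim K$ members. If $z_S$ is the leading monomial of $\varphi_u$ and $i\in S$, then $z_{S\setminus\{i\}}$ is the leading monomial of $\partial\varphi_u/\partial z_i$. Thus the shadow of this family has at most $m_{s-2}$ members. By the Kruskal--Katona theorem, a family of $\binom x{s+1}$ sets of size $s+1$, with $x\ge s+1$ real, has a shadow of size at least $\binom xs$ \cite[Problem~13.31]{Lov}. Hence
\[
\dim K=O\bigl(m_{s-2}^{(s+1)/s}\bigr)=O\bigl(n^{s-1-2/s}\bigr),
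\]
and \eqref{eq_UV} finishes the proof.
\end{proof}

\section{The last case: locating the intersection sizes}\label{sec_close}

In view of Corollary~\ref{cor_sum} and Theorem~\ref{thm_var}, Theorem~\ref{thm_main} follows from the next statement.

\begin{theorem}\label{thm_last}
Fix $s\ge3$. If $n$ is sufficiently large and $\deg(P-W)\le s-3$, then $N<\binom{n-1}s$.
\end{theorem}

In this section and the next, we suppose that there is a sequence of counterexamples with $n\to\infty$. All limits are taken along this sequence.

Here is the plan. The hypothesis says that $L$ has the same mean and variance as the zeros of $W$. This bounds the matrix of $Z_s$ on $\F$, apart from a part of small rank. We transfer this information to all lower degrees, and deduce that $\F$ is asymptotically a design. Positivity then gives a strong error term, which forces $P$ to be close to $W$.

Put
\[
p=\frac kn,\qquad \mu=\frac{k(k-1)}{n-1},\qquad \sigma=p(1-p)\sqrt n .
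\]

\begin{lemma}\label{lem_k}
We have $k=\Omega(n^{2/3})$. In particular, $\sigma\to\infty$.
\end{lemma}
\begin{proof}
The coefficients of $P$ in the basis $(t)_j$ are integers. By \eqref{eq_W}, both $sa_0$ and $\binom s2a_0a_1$ are therefore integers. Also
\begin{equation}\label{eq_delta}
a_1-a_0=\frac{(r+1)(2\nu-r)}{\nu(\nu+1)}>0 .
\end{equation}
So $s^2\binom s2a_0(a_1-a_0)$ is a positive integer, and it is $O(k^3/n^2)$.
\end{proof}

We next recall the Hermite limit that underlies Bannai's work \cite{Ban}. Consider the intersection size of a random $a$-subset and a random $b$-subset of a $v$-set. Its monic orthogonal polynomials are Hahn polynomials, and they satisfy \cite[Section~9.5]{KLS}
\[
t\,\Theta_j=\Theta_{j+1}+(X_j+Y_j)\Theta_j+X_{j-1}Y_j\Theta_{j-1},
\]
where
\[
X_j=\frac{(a-j)(b-j)(v-j+1)}{(v-2j)(v-2j+1)},\qquad
Y_j=\frac{j(v-a-j+1)(v-b-j+1)}{(v-2j+1)(v-2j+2)} .
\]
For $(v,a,b)=(n,k,k)$, the polynomial $\Theta_j$ is proportional to $q_j$. For $(v,a,b)=(n-1,k-1,k)$ we have $\Theta_s=W$. Indeed, the second distribution is the first one weighted by $k-t$, and $\sum_{j\le s}Z_j$ is the reproducing kernel at $t=k$.

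In both cases $X_0=\mu+O(1)$, with $X_0=\mu$ in the second. Substituting $k=pn$ gives, for $j\le2s$ and uniformly in $p$,
\begin{equation}\label{eq_rec}
\begin{aligned}
X_j+Y_j&=X_0+j(1-2p)^2+O(1/n),\\
X_{j-1}Y_j&=j\sigma^2+f_j(p)+O(1/n),
\end{aligned}
\end{equation}
where the $f_j$ are polynomials with rational coefficients. Let $\mathrm{He}_j$ be the monic Hermite polynomials, so that $x\mathrm{He}_j=\mathrm{He}_{j+1}+j\mathrm{He}_{j-1}$. Then, coefficientwise,
\begin{equation}\label{eq_Her}
q_j(\mu+\sigma x)\to\frac{\mathrm{He}_j(x)}{\sqrt{j!}}\quad(j\le2s),
\qquad \sigma^{-s}W(\mu+\sigma x)\to\mathrm{He}_s(x).
\end{equation}
Recall that $\mathrm{He}_i\mathrm{He}_j=\sum_dd!\binom id\binom jd\mathrm{He}_{i+j-2d}$. It follows that for $i,j\le s$ the numbers $\ell_{ijm}$ are bounded, and
\begin{equation}\label{eq_pos}
\lim\ell_{ijm}>0\quad\text{if } |i-j|\le m\le i+j\text{ and }m\equiv i+j\pmod 2 .
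\end{equation}

Now define
\[
\beta_m=\frac1{N^2}\sum_{A,B\in\F}q_m(|A\cap B|)\ge0,\qquad
\Gamma_{ij}=\sum_{m=1}^{i+j}\ell_{ijm}\beta_m\ge0 .
\]
The family $\F$ is a $t$-design exactly when $\beta_1=\dots=\beta_t=0$. Let $\mathbf A_j$ be the positive semidefinite matrix $(Z_j(|A\cap B|)/N)_{A,B\in\F}$. By \eqref{eq_lin} and \eqref{eq_key},
\begin{equation}\label{eq_mat}
\Tr\mathbf A_j=m_j,\qquad
\Tr(\mathbf A_i\mathbf A_j)=\sqrt{m_im_j}\,(\delta_{ij}+\Gamma_{ij}),\qquad
\sum_{j=0}^sc_j\mathbf A_j=\gamma I,
\end{equation}
where $\gamma=\lambda/N$. The nonzero eigenvalues of $\mathbf A_j$ are those of the self-adjoint operator $M_j$ on $H_j$ defined by
\[
\langle f,M_jf\rangle=\frac1N\sum_{A\in\F}f(A)^2 .
\]
We write $\|\cdot\|_2$ for the Frobenius norm.

\begin{lemma}\label{lem_apriori}
We have $\gamma=1+O(1/n)$, and $\|M_j\|_2=O(n^{j/2})$ for $j\le s$. The eigenvalues of $M_s$ exceeding $\gamma$ have sum $O(n^{s-3/2})$.
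\end{lemma}
\begin{proof}
The zeros of $P$ and of $W$ have the same sum and the same sum of squares. By \eqref{eq_Her}, it follows that $\sum_i(l_i-\mu)^2=O(\sigma^2)$. Thus $q_j(l_i)=O(1)$, and
\[
1+\Gamma_{jj}\le\frac{m_j}N+\max_iq_j(l_i)^2=O(1).
\]
This bounds $\|M_j\|_2$.

The polynomial $\sigma^{-s}P(\mu+\sigma x)$ has bounded coefficients. Expanding it in the basis $q_j(\mu+\sigma x)$ gives $c_j\sqrt{m_j/m_s}=O(1)$. Since $c_s=c_{s-1}=c_{s-2}=1$, we get $\lambda=\binom ns+O(n^{s-3/2})$. As $\binom{n-1}s\le N\le\binom ns$, the estimate for $\gamma$ follows.

Finally, \eqref{eq_mat} gives $\mathbf A_s\preceq\gamma I-\sum_{j\le s-3}c_j\mathbf A_j$. So at most $\binom n{s-3}$ eigenvalues exceed $\gamma$. By the Cauchy--Schwarz inequality, their sum is $O(n^{(s-3)/2}n^{s/2})$.
\end{proof}

The following lemma is the key estimate. In every degree it saves a factor $\sqrt n$ over the Cauchy--Schwarz inequality.

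\begin{lemma}\label{lem_transfer}
Let $d\in\{1,2\}$ and $d\le j\le s$. The sum of the $m_{j-d}$ largest eigenvalues of $M_j$ is $O(n^{j-(d+1)/2})$.
\end{lemma}
\begin{proof}
For a kernel $Q$, put $\Phi(Q)=N^{-1}\sum_{A\in\F}Q(A,A)$. This functional is monotone for the positive semidefinite order, and it equals $\Tr(M_iQ)$ when $Q=E_iQE_i$.

Let $Q$ be the orthogonal projection onto any subspace of $H_j$ of dimension $m_{j-d}$. We must bound $\Phi(Q)$. Put $\rho=m_{j-d}/m_j=O(n^{-d})$ and
\[
Q'(A,B)=Q(A,B)\,Z_{s-j}(|A\cap B|).
\]
Then $\Phi(Q')=m_{s-j}\Phi(Q)$. Since $0\preceq Q\preceq E_j$, the Schur product theorem and \eqref{eq_lin} give
\[
0\preceq Q'\preceq\sum_{i=0}^s\kappa_iE_i,\qquad
\kappa_i=\ell_{j,s-j,i}\sqrt{\frac{m_jm_{s-j}}{m_i}}=O\bigl(n^{(s-i)/2}\bigr).
\]
Let $Q_i=E_iQ'E_i$, so $0\preceq Q_i\preceq\kappa_iE_i$. The trace of $Q_i$ is $\E_{A,B}[Q\,Z_{s-j}Z_i]$, and only the $Z_j$-component of $Z_{s-j}Z_i$ contributes to it. Hence
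\[
\Tr Q_i=\ell_{j,s-j,i}\sqrt{\frac{m_{s-j}m_i}{m_j}}\,\Tr Q=\rho\kappa_im_i,
\qquad \|Q_i\|_2\le\kappa_i\sqrt{\rho m_i}.
\]
A positive semidefinite matrix with $s+1$ diagonal blocks is at most $s+1$ times its block diagonal part. Therefore
\[
m_{s-j}\Phi(Q)\le(s+1)\sum_{i=0}^s\Tr(M_iQ_i).
\]
We estimate each term using Lemma~\ref{lem_apriori}. For $i\le s-1$,
\[
\Tr(M_iQ_i)\le\|M_i\|_2\|Q_i\|_2=O\bigl(n^{(s+i-d)/2}\bigr)=O\bigl(n^{s-(d+1)/2}\bigr).
\]
For $i=s$, since $\kappa_s=O(1)$ and $d\in\{1,2\}$,
\[
\Tr(M_sQ_s)\le\gamma\Tr Q_s+O(n^{s-3/2})=O\bigl(n^{s-(d+1)/2}\bigr).
\]
Dividing by $m_{s-j}$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem_design}
We have $\beta_m\to0$ for $1\le m\le2s-1$.
\end{lemma}
\begin{proof}
We use induction on $m$. Write $m=i+j$, with $0\le i<j\le s$ and $d=j-i\in\{1,2\}$. Since $2i<m$, the induction hypothesis gives $\Gamma_{ii}\to0$; for $i=0$ this quantity is zero. Let $\Pi$ be the orthogonal projection onto the image of $\mathbf A_i$. Then $\rank\Pi\le m_i$, and
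\[
\|\mathbf A_i-\Pi\|_2^2\le\|M_i-I\|_2^2=m_i\Gamma_{ii}=o(n^i).
\]
By Lemma~\ref{lem_transfer},
\[
\Tr(\mathbf A_j\mathbf A_i)\le\Tr(\mathbf A_j\Pi)+\|\mathbf A_j\|_2\|\mathbf A_i-\Pi\|_2
=O\bigl(n^{(m-1)/2}\bigr)+o\bigl(n^{m/2}\bigr).
\]
Thus $\Gamma_{ij}\to0$. Since $\Gamma_{ij}\ge\ell_{ijm}\beta_m$, the result follows from \eqref{eq_pos}.
\end{proof}

\begin{lemma}\label{lem_close}
All coefficients of the polynomial $\sigma^{-s}(P-W)(\mu+\sigma x)$ are $O(n^{-3/2})$. If $w_1<\dots<w_s$ are the zeros of $W$, then
\[
l_i=w_i+O(1/n).
\]
\end{lemma}
\begin{proof}
Put $\varepsilon_j=\sqrt{m_j/m_s}$ and $y_j=(c_j-1)\varepsilon_j$. Let $y=\max_j|y_j|$ and $\beta=\sum_{m=1}^{2s-1}\beta_m$. Multiply the last identity of \eqref{eq_mat} by $\mathbf A_i$, where $i\le s-1$, and take traces. After division by $\sqrt{m_im_s}$ we obtain
\begin{equation}\label{eq_boot}
y_i+\Gamma_{si}+\sum_{j<s}(\varepsilon_j+y_j)\Gamma_{ji}=(\gamma-1)\varepsilon_i=O(n^{-3/2}).
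\end{equation}
Every $\Gamma$ in this equation is $O(\beta)$, and $\beta\to0$ by Lemma~\ref{lem_design}. Hence $y=O(\beta+\beta y+n^{-3/2})$, and so
\[
y=O(\beta+n^{-3/2}).
\]
Now take $i=s-1$ and $i=s-2$ in \eqref{eq_boot}. For these indices $y_i=0$, so
\[
\Gamma_{s,s-1}+\Gamma_{s,s-2}=O(n^{-3/2})+o(\beta).
\]
By \eqref{eq_pos}, the left side is $\Omega(\beta)$: its first term controls all odd $m\le2s-1$, and its second term controls all even $m$ with $2\le m\le2s-2$. Thus $\beta=O(n^{-3/2})$ and $y=O(n^{-3/2})$.

By \eqref{eq_Her}, this is the first assertion. The zeros of $\mathrm{He}_s$ are simple, so $l_i-w_i=O(\sigma n^{-3/2})=O(1/n)$.
\end{proof}

\section{The last case: the arithmetic obstruction}\label{sec_arith}

Let $h_1<\dots<h_s$ be the zeros of $\mathrm{He}_s$, and write $i'=s+1-i$.

\begin{lemma}\label{lem_expand}
There are algebraic numbers $g_i$, not all equal, and polynomials $b_i$ with algebraic coefficients, all depending only on $s$, such that
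\begin{align}
l_i+l_{i'}&=2\mu+2g_i(1-2p)^2+O(\sigma^{-2}),\label{eq_plus}\\
l_i-l_{i'}&=2\sigma h_i+2b_i(p)\sigma^{-1}+O(\sigma^{-2}).\label{eq_minus}
\end{align}
For $s=3$ we have $g_1=g_3=7/6$ and $g_2=2/3$.
\end{lemma}
\begin{proof}
By \eqref{eq_rec} and $\sigma^2\le n$, the numbers $(w_i-\mu)/\sigma$ are the eigenvalues of a symmetric tridiagonal matrix
\[
J_0+\sigma^{-1}(1-2p)^2J_1+\sigma^{-2}J_2(p)+O(\sigma^{-3}).
\]
Here $J_1=\operatorname{diag}(0,1,\dots,s-1)$. The matrices $J_0$ and $J_2(p)$ have zero diagonal, with off-diagonal entries $\sqrt j$ and $f_j(p)/(2\sqrt j)$, respectively. The eigenvalues of $J_0$ are the $h_i$; let $v_i$ be corresponding unit eigenvectors. Second order perturbation of a simple eigenvalue gives
\[
w_i=\mu+\sigma h_i+g_i(1-2p)^2+b_i(p)\sigma^{-1}+O(\sigma^{-2}),
\]
where
\[
g_i=v_i^TJ_1v_i,\qquad
b_i(p)=v_i^TJ_2(p)v_i+(1-2p)^4\sum_{j\ne i}\frac{(v_j^TJ_1v_i)^2}{h_i-h_j}.
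\]
Conjugation by $\operatorname{diag}(1,-1,1,\dots)$ fixes $J_1$ and negates $J_0$ and $J_2$. Hence $h_{i'}=-h_i$, $g_{i'}=g_i$, and $b_{i'}=-b_i$. Lemma~\ref{lem_close} now gives both expansions.

Finally,
\[
\sum_ig_i=\binom s2,\qquad \sum_ih_i^2=s(s-1),\qquad
\sum_ih_i^2g_i=\Tr(J_0^2J_1)=\frac{s(s-1)(4s-5)}6 .
\]
If the $g_i$ were all equal, then $(s-1)/2=(4s-5)/6$, that is, $s=2$. For $s=3$ the zeros are $0,\pm\sqrt3$, and these identities give the stated values.
\end{proof}

Choose $i,j$ with $g_i\ne g_j$. By \eqref{eq_plus},
\begin{equation}\label{eq_tau}
l_i+l_{i'}-l_j-l_{j'}=2(g_i-g_j)(1-2p)^2+O(\sigma^{-2}).
\end{equation}
The left side is a bounded integer, so we may pass to a subsequence on which it is constant. Then there is an algebraic number $\tau\in[0,1]$ such that
\begin{equation}\label{eq_p}
(1-2p)^2=\tau+O(\sigma^{-2}),\qquad p=p_0+O(\sigma^{-1}),\qquad p_0=\frac{1-\sqrt\tau}2 .
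\end{equation}

We need two further ingredients. The first is Schmidt's subspace theorem \cite{Sch}. We apply it to monomials in two integers, in the spirit of Corvaja and Zannier \cite{CZ}.

\begin{theorem}[Schmidt]\label{thm_sub}
Let $\Lambda_1,\dots,\Lambda_d$ be linearly independent linear forms in $d$ variables with algebraic coefficients, and let $\varepsilon>0$. The nonzero vectors $z\in\mathbb Z^d$ with
\[
|\Lambda_1(z)\cdots\Lambda_d(z)|<\|z\|^{-\varepsilon}
\]
lie in finitely many proper subspaces of $\mathbb Q^d$.
\end{theorem}

The second concerns only the Hermite polynomials, and is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem_hermite}
For $s\ge4$, the polynomial $\mathrm{He}_s$ has two nonzero zeros whose ratio has degree at least $3$ over $\mathbb Q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_last}]
We derive a contradiction in each of two cases.
\medskip

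\noindent\textbf{Case 1:} $s\ge4$.\smallskip

Let $\xi=h_i/h_j$ be a ratio given by Lemma~\ref{lem_hermite}, and consider the integers $u=l_i-l_{i'}$ and $v=l_j-l_{j'}$. By \eqref{eq_minus} and \eqref{eq_p}, we have $|v|=\Theta(\sigma)$ and
\[
u-\xi v=O(\sigma^{-1}),\qquad v(u-\xi v)=\omega+O(\sigma^{-1}),
\]
where $\omega=4h_j\bigl(b_i(p_0)-\xi b_j(p_0)\bigr)$ is algebraic. The forms
\[
z_1-2\xi z_2+\xi^2z_3,\qquad z_2-\xi z_3-\omega z_4,\qquad z_3,\qquad z_4
\]
are linearly independent. At $z=(u^2,uv,v^2,1)$ their product is
\[
O(\sigma^{-2}\cdot\sigma^{-1}\cdot\sigma^2)=O(\|z\|^{-1/2}).
\]
By Theorem~\ref{thm_sub}, a fixed nontrivial rational relation
\[
e_1u^2+e_2uv+e_3v^2+e_4=0
\]
holds along a subsequence. Dividing by $v^2$ and taking the limit gives $e_1\xi^2+e_2\xi+e_3=0$. So $e_1=e_2=e_3=0$, and then $e_4=0$, a contradiction.
\medskip

\noindent\textbf{Case 2:} $s=3$.\smallskip

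Put $a=a_0$, $\delta=a_1-a_0$, and $\delta'=a_2-a_1$. The mean of $L$ is $a+1$, and expanding \eqref{eq_W} gives
\begin{equation}\label{eq_cubic}
W(a+1+y)=y^3-\bigl(1+3a(1-\delta)\bigr)y-a\bigl(1-3\delta+a(\delta'-\delta)+\delta(\delta+\delta')\bigr).
\end{equation}
The difference $P-W$ is a constant, and by Lemma~\ref{lem_close} it is $O(\sigma^3n^{-3/2})=O(p^3)$. By \eqref{eq_tau} we have $l_1+l_3-2l_2=\tau$, so $\tau\in\{0,1\}$.
\smallskip

\noindent(i) $\tau=1$. Here $p\to0$ and $l_2=a+1-\frac13$. By \eqref{eq_cubic},
\[
W(l_2)=\frac8{27}+a\bigl(2\delta-a(\delta'-\delta)-\delta(\delta+\delta')\bigr).
\]
Formula \eqref{eq_delta} gives $\delta$, and it gives $\delta'$ when $r$ and $\nu$ are increased by one. Thus $\delta\sim\delta'\sim2p$ and $\delta'-\delta=O(1/n)$, while $a\sim np^2$. The bracket is therefore $(4+o(1))p>0$, and $W(l_2)\ge8/27$. But $W(l_2)=(W-P)(l_2)\to0$, a contradiction.
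\smallskip

\noindent(ii) $\tau=0$. Here $l_2=a+1$ and $L=\{l_2-\alpha,l_2,l_2+\alpha\}$, where $\alpha$ is a positive integer with $\alpha^2=1+3a(1-\delta)$. Put $D=n-2k$. By \eqref{eq_p} we have $p\to1/2$ and $D^2=O(n)$. So $u=(D^2-1)/\nu$ is bounded, and $u>-1$. Substituting $r=(\nu-1-D)/2$ gives
\[
a=\frac{\nu-2D+u}4,\qquad
1-\delta=\frac{(\nu-r)(\nu-r-1)}{\nu(\nu+1)}=\frac{\nu+2D+u}{4(\nu+1)}.
\]
Since $a$ is an integer, so is $u$. Multiplying the two expressions, we get
\[
\alpha^2=1+\frac{3\bigl((\nu-u)^2-4\bigr)}{16(\nu+1)}.
\]
Hence $\nu+1$ divides the bounded integer $3((u+1)^2-4)$, which forces $u=1$ for large $n$. Then $16\alpha^2=3\nu+7$, and the integer $m=k-l_2$ equals $(\nu+5)/4$. Therefore
\begin{equation}\label{eq_eight}
16\alpha^2=12m-8 .
\end{equation}

We finish with the integrality argument of Larman, Rogers, and Seidel \cite{LRS} and Nozaki \cite{Noz}. The matrix on $\F\times\F$ with entries $(|A\cap B|-l_2)^2-\alpha^2$ has rank at most $\binom n2<N$. It equals $(m^2-\alpha^2)I-\alpha^2G$, where $G$ is a $0/1$ matrix. So $m^2/\alpha^2-1$ is a rational eigenvalue of $G$, and hence an integer. Thus $\alpha\mid m$, and \eqref{eq_eight} gives $\alpha\mid8$. This contradicts $16\alpha^2=3\nu+7\to\infty$.
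\end{proof}

This completes the proof of Theorem~\ref{thm_main}.

\section{Concluding remarks and open questions}\label{sec_concluding}

Theorem~\ref{thm_main} determines the first two terms of the maximum, but we have not determined its exact value. For fixed $s\ge3$ and large $n$, a family with more than $\binom{n-1}s$ members must have $\deg(P-W)\ge s-2$. It must also satisfy one of the equations $\eta_j=0$, so its uniformity is among those excluded in Theorem~\ref{thm_exact}.

\begin{question}[The exact maximum]
Fix $s\ge2$ and let $n$ be large. Does every $s$-distance set in $\binom{[n]}k$ with $s<k<n-s$ have at most $\binom{n-1}s$ members?
\end{question}

Theorem~\ref{thm_main} does not cover $s=2$. In that case Lemma~\ref{lem_pair} gives $N\le\binom{n-1}2+1$ unless $l_1+l_2=1+2a_0$. For $s=1$, symmetric designs show that there is no gap at all.

The only ineffective step in the paper is the use of Theorem~\ref{thm_sub}.

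\begin{question}[Effective thresholds]
Does Theorem~\ref{thm_last} hold for all $n\ge s^C$, where $C$ is an absolute constant?
\end{question}

\appendix
\section{Proof of Lemma~\ref{lem_hermite}}\label{app}

\begin{proof}
The squares of the nonzero zeros are $3\pm\sqrt6$ for $s=4$, and $5\pm\sqrt{10}$ for $s=5$. The corresponding ratios are $\sqrt2+\sqrt3$ and $(\sqrt6+\sqrt{15})/3$. Both have degree $4$.

Let $s\ge6$, and suppose that all ratios of nonzero zeros have degree at most $2$. They generate a compositum $\mathbb K$ of quadratic fields. For $h_j\ne0$,
\[
h_j^2=\frac{s(s-1)}{\sum_i(h_i/h_j)^2}\in\mathbb K .
\]
An odd prime $\pi$ has ramification index at most $2$ in $\mathbb K$, because its inertia group is cyclic and has exponent dividing $2$. So, for any extension of the $\pi$-adic valuation, every nonzero $h_j^2$ has valuation in $\frac12\mathbb Z$.

Choose a prime $\pi\in(s/2,s]$, with $\pi=5$ if $s=6$ and $\pi\ge7$ otherwise. One can take $\pi=7$ for $7\le s\le13$, and use Bertrand's postulate for larger $s$. In
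\[
\mathrm{He}_s(x)=\sum_j\frac{(-1)^js!}{2^j\,j!\,(s-2j)!}\,x^{s-2j},
\]
the coefficient of $x^{s-2j}$ has valuation $1$ if $s-2j<\pi$, and valuation $0$ otherwise. Remove the factor $x$ if $s$ is odd, and regard the result as a polynomial in $x^2$. Its lowest $e$ coefficients have valuation $1$ and the others have valuation $0$. Here $e=(\pi+1)/2$ for even $s$ and $e=(\pi-1)/2$ for odd $s$, so $e\ge3$. By the Newton polygon, some $h_j^2$ has valuation $1/e\notin\frac12\mathbb Z$, a contradiction.
\end{proof}

\end{document}
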